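\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmbranch}{Theorem~\ref{thm:branch}}
\newtheorem*{thmaction}{Theorem~\ref{thm:action}}
\newtheorem*{thmvolume}{Theorem~\ref{thm:volume}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lift}[1]{\widetilde{#1}}

\title{Branching all ideal triangulations of a pseudo-Anosov exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

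\begin{document}

\begin{abstract}
Hall proved that the essential ideal triangulations of a manifold with a veering triangulation are branchable. We prove this for all ideal triangulations. We also replace the veering triangulation by a drilled pseudo-Anosov flow, which may have perfect fits and certain undrilled singular orbits. For hyperbolic manifolds, one suitable action of the fundamental group on an ordered set is enough. As an application, we construct cusped hyperbolic three-manifolds of arbitrarily large volume that have no veering triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Veering triangulations encode pseudo-Anosov flows without perfect fits, and it is not known which cusped hyperbolic three-manifolds have one. Hall \cite{Hall} recently found a combinatorial obstruction. An ideal triangulation is \emph{branchable} if its dual spine has a smoothing to a branched surface. It is \emph{essential} if none of its edges is properly homotopic into the boundary. Hall's theorem says that on a manifold with a veering triangulation, all essential ideal triangulations are branchable.

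We remove the hypothesis on the triangulation and weaken the hypothesis on the manifold. Consider a closed orbit of a pseudo-Anosov flow with $p$ stable prongs, which the first return map rotates by $r\in\Z/p\Z$ steps. Call the orbit \emph{orderable} if $p$ is even and either $r=0$, or $r=p/2$ with $p/2$ odd. Every non-singular closed orbit is orderable.

\begin{thmmain}
Let $\kappa$ be a non-empty finite set of closed orbits of a pseudo-Anosov flow on a closed oriented three-manifold. Suppose that every singular orbit outside $\kappa$ is orderable. Then every ideal triangulation of the exterior of $\kappa$ is branchable.

In particular, if $M$ has a veering triangulation, then every ideal triangulation of $M$ is branchable.
\end{thmmain}

The flow may have perfect fits and need not be transitive. For example, the theorem applies to the exterior of any closed orbit of any Anosov flow on a closed oriented three-manifold.

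As in \cite{Hall}, the proof goes through the set $\Delta$ of \emph{cusps}, the boundary components of the universal cover $\lift M$. A \emph{twisted order} on a $\pi_1(M)$-set is a total order that each group element preserves or reverses, as prescribed by a homomorphism to $\{\pm1\}$. A twisted order on $\Delta$ orients each edge whose ends lie on different cusps. It gives no information about inessential edges. On the basis of computer searches, Hall suggested that an invariant order might force branchability regardless \cite[\S2.4]{Hall}. We prove that it does.

\begin{thmbranch}
Let $M$ be a compact oriented aspherical three-manifold bounded by incompressible tori. If $\Delta$ has a twisted order, then every ideal triangulation of $M$ is branchable. If the order is invariant, the branching can be chosen to be coorientable.
\end{thmbranch}

The inessential edges are oriented by a cohomological argument. An Eulerian circuit of the dual graph defines a two-cocycle with value $\pm1$ on every face. This is a twisted form of the pre-branchings of Benedetti--Petronio \cite{BP}, whose homology classes are studied in \cite{Ben}. Relative to a single cusp, the cocycle has a primitive that is odd on every edge. The signs of this primitive give the orientations.

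To obtain a twisted order from a flow, we count turns between stable leaves. The counting formula is modelled on the one used by Dicks--\v{S}uni\'c for simplicial trees \cite{DS}. The twisting of the signs and the cycle identity are taken from Hall, who works with geodesics in a loom space. Perfect fits allow non-separated leaves. Zhao \cite{Zhao} and Camargo-Rios--Lu \cite{CL} used the natural order on such leaves to build left orders, and we use it here as well.

For hyperbolic manifolds the flow is only one possible source of the order.

\begin{thmaction}
Let $M$ be an oriented cusped hyperbolic three-manifold. Then $\Delta$ has a twisted order if and only if there is a $\pi_1(M)$-set with a twisted order in which each peripheral subgroup fixes a point with infinite orbit. The two orders can be taken to be twisted by the same homomorphism.
\end{thmaction}

This is a relative version of \cite[Theorem 1.1]{BRW}, proved along the lines of the Burns--Hale criterion of Antol\'in--Dicks--\v{S}uni\'c \cite{ADS}. Order-preserving actions with peripheral fixed points were studied by Boyer--Clay \cite{BC}. One consequence is a limit on the method: when $M$ has three or more cusps, all of its ideal triangulations are branchable (Corollary~\ref{cor:betti}).

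Schmalian \cite{Sch} found the first hyperbolic manifolds without veering triangulations, by a computation with double covers. His examples also exclude flows with perfect fits. Hall found many more, including an infinite family. That family consists of Dehn fillings of one manifold, so its volumes are bounded.

\begin{thmvolume}
There are one-cusped oriented hyperbolic three-manifolds of arbitrarily large volume whose cusps have no twisted order. None of them is an exterior as in Theorem~\ref{thm:main}, and none has a veering triangulation.
\end{thmvolume}

We do not settle Hall's conjecture that a persistently foliar triangulation gives an order on the cusps. See Remark~\ref{rem:open}.

\textbf{Outline.}
Section~\ref{sec:branchings} passes from orders to branchings. Section~\ref{sec:leaves} describes the set of stable leaves that separate two given leaves. Section~\ref{sec:orders} builds twisted orders, first from flows and then from actions. Section~\ref{sec:applications} contains the applications.

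\section{Triangulations and branchings}\label{sec:branchings}

Throughout, $M$ is a compact connected oriented aspherical three-manifold, and $\partial M$ is a non-empty union of incompressible tori. So $\lift M$ is contractible and its cusps are planes. We write $G=\pi_1(M)$. All ideal triangulations are finite.

\subsection{Edge orientations}

\begin{defn}
Let $w\colon G\to\{\pm1\}$ be a homomorphism. A total order on a $G$-set, or an orientation of the edges of a $G$-complex, is \emph{$w$-equivariant} if $g$ preserves it when $w(g)=1$ and reverses it when $w(g)=-1$. A \emph{twisted order} is a total order that is $w$-equivariant for some $w$.
\end{defn}

Let $\cT$ be an ideal triangulation of $M$, and let $\lift\cT$ be its lift to $\lift M$. Given an orientation of the edges, a face is \emph{cyclic} if its three sides point the same way around it. The following is contained in \cite[\S2.3]{Hall}.

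\begin{lemma}\label{lem:descend}
Suppose that $\lift\cT$ has a $w$-equivariant edge orientation with no cyclic face. Then $\cT$ has a branching, which is coorientable if $w$ is trivial.
\end{lemma}

\begin{proof}
The orientation orders the corners of each tetrahedron, compatibly with the face pairings. This gives a cooriented branching of $\lift\cT$. In each face, the two branches merge towards the side that joins the least corner to the greatest. That side is unchanged when all edges are reversed. So the branching is $G$-invariant once we forget its coorientation, and the coorientation is invariant if $w$ is trivial.
\end{proof}

\subsection{Inessential edges}

Truncate $\lift\cT$ to obtain a cell structure on $\lift M$. The cells in $\partial\lift M$ are the vertices, the \emph{short edges} and the triangles. The remaining cells are the \emph{long edges}, the \emph{hexagons} and the truncated tetrahedra. They correspond to the edges, faces and tetrahedra of $\lift\cT$.

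Fix $w$. For a subgroup $H\leq G$, a cellular cochain $x$ on $\lift M$ is \emph{$H$-equivariant} if $x(ge)=w(g)x(e)$ for all $g\in H$ and all oriented cells $e$. Since $H$ acts freely on the cells, these cochains compute the cohomology of $\lift M/H$ with twisted coefficients $\Z_w$ or $\R_w$.

\begin{lemma}\label{lem:euler}
There is a $G$-equivariant integral two-cocycle $\epsilon$ that vanishes on $\partial\lift M$ and has value $\pm1$ on every hexagon.
\end{lemma}

\begin{proof}
The dual graph of $\cT$ is connected and four-valent. So it has a circuit $\gamma$ that traverses each edge exactly once. Each edge of the dual graph meets three germs of two-cells of the dual spine. Hence, modulo two, $\gamma$ is the boundary of the sum of all the two-cells. In particular, $w(\gamma)=1$.

Lift $\gamma$ to a path $\lift\gamma$ from a dual vertex $v$ to $g_0v$, so that $w(g_0)=1$. The locally finite chain $\sum_{g\in G}w(g)\,g\lift\gamma$ has boundary
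\[
\sum_{g\in G}w(g)(gg_0v-gv)=0.
\]
Its coefficient on every dual edge is $\pm1$. Let $\epsilon$ assign to each oriented two-cell its intersection number with this chain. Then $\epsilon$ is a cocycle. It is equivariant because $G$ preserves the orientation of $\lift M$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $c$ be a cusp with stabiliser $P$. There is a $P$-equivariant integral one-cochain $x$ on $\lift M$ that vanishes on $c$, is odd on every long edge, and satisfies $\delta x=\epsilon$.
\end{lemma}

\begin{proof}
Both $c$ and $\lift M$ are contractible, so the inclusion $c/P\to\lift M/P$ is a homotopy equivalence. Thus
\[
H^2(\lift M/P,c/P;\Z_w)=0
\qquad\text{and}\qquad
H^1(\lift M/P,c/P;\Z/2\Z)=0.
\]
The first equality gives a $P$-equivariant cochain $x_0$ that vanishes on $c$ and has $\delta x_0=\epsilon$.

Let $u$ be the mod two cochain with value one on long edges and zero on short edges. A hexagon has three long sides, so $\delta u\equiv\epsilon$ modulo two. Therefore $x_0-u$ is a $P$-invariant mod two cocycle that vanishes on $c$. By the second equality, it is the coboundary of a $P$-invariant mod two zero-cochain that vanishes on $c$. As $P$ acts freely on the vertices, this lifts to a $P$-equivariant integral zero-cochain $y$ that vanishes on $c$. Set $x=x_0-\delta y$. Then $\delta x=\epsilon$ and $x\equiv u$ modulo two.
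\end{proof}

\begin{thm}\label{thm:branch}
Let $M$ be a compact oriented aspherical three-manifold bounded by incompressible tori. If $\Delta$ has a twisted order, then every ideal triangulation of $M$ is branchable. If the order is invariant, the branching can be chosen to be coorientable.
\end{thm}

\begin{proof}
Suppose that the order is $w$-equivariant. Orient each edge of $\lift\cT$ that joins distinct cusps towards the greater one.

Next choose one cusp $c$ from each $G$-orbit, and take $x$ as in Lemma~\ref{lem:odd}. Orient each edge with both ends on $c$ so that $x$ is positive on it. This is possible because $x$ is odd on long edges. These orientations are $w$-equivariant under the stabiliser of $c$, so they extend $w$-equivariantly to the translates of $c$. Every edge is now oriented.

Suppose that some face is cyclic. Going around it, the cusps at its corners never decrease, so they are all equal. After translating, we may assume that they equal a chosen cusp $c$. The short sides of the corresponding hexagon lie in $c$, where $x$ vanishes. So its cyclically oriented long sides $e_1,e_2,e_3$ satisfy
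\[
x(e_1)+x(e_2)+x(e_3)=\pm1.
\]
But each summand is a positive integer. Hence no face is cyclic, and Lemma~\ref{lem:descend} applies.
\end{proof}

\section{Flows and intervals of leaves}\label{sec:leaves}

Fix a pseudo-Anosov flow on a closed connected oriented three-manifold $N$. Anosov flows are allowed. Let $\kappa$ be a non-empty finite set of closed orbits such that all singular orbits outside $\kappa$ are orderable. Let $M$ be the exterior of $\kappa$.

\subsection{The branched orbit space}

We use the following standard facts; see \cite[\S4]{FM} and \cite{BM}. The orbit space $\cO$ of the lifted flow is a plane, and $\lift N\to\cO$ is a trivial line bundle. The action of $\pi_1(N)$ preserves an orientation of $\cO$. It also preserves the stable foliation of $\cO$, whose leaves are properly embedded lines and properly embedded $p$-prongs. Each leaf contains at most one point with non-trivial stabiliser. The lifts of $\kappa$ form a closed discrete set $K\subset\cO$.

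Let $\cP^\circ$ be the universal cover of $\cO-K$. It is a plane, and the interior of $\lift M$ is $\cP^\circ\times\R$. Closed orbits have infinite order in $\pi_1(N)$, and loops around punctures have infinite order in $\pi_1(\cO-K)$. So $M$ satisfies the conventions of Section~\ref{sec:branchings}. Complete $\cP^\circ$ to a branched cover $\cP\to\cO$, with branching of infinite order over $K$. The added points are in equivariant bijection with $\Delta$, and we call them cusps too.

Lift the stable foliation to $\cP$. Each leaf is now a line or a \emph{star}, meaning a union of rays with a common \emph{centre}. The centre is either a singular point, with an even number $p\geq4$ of rays, or a cusp, with rays indexed by $\Z$ in anticlockwise order. Distinct cusps lie on distinct leaves.

The components of the complement of a leaf are its \emph{sectors}. The leaves meet the plane $\cP^\circ$ in properly embedded sets. So a line has two sectors, and a star has one sector between each pair of consecutive rays.

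All singular points have an even number of rays and $\cP^\circ$ is simply connected. So we can coorient the foliation. Together with the orientation of the plane, this orients each line and each ray. Define $w(g)=1$ if $g\in G$ preserves the coorientation, and $w(g)=-1$ otherwise. Then $g$ reverses the orientations of the lines and rays exactly when $w(g)=-1$. A sector is \emph{upper} if the coorientation points into it along its boundary, and \emph{lower} otherwise. The two kinds alternate around a centre.

A \emph{transversal} is a compact arc that avoids the centres and is transverse to the foliation. It is \emph{positive} if it follows the coorientation, and \emph{negative} otherwise. A positive transversal cannot leave an upper sector. Thus a transversal meets each leaf at most once.

Let $U$ be a sector of a leaf $u$. Every compact arc in $\partial U$, even one through the centre, has a neighbourhood in $\overline U$ that is foliated as a product. This has the following consequence.
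\begin{itemize}
\item[(T)] Any two transversals that start on $u$ and enter $U$ have initial subarcs that meet the same leaves.
\end{itemize}

A \emph{chain} is a sequence of leaves $z_0,\dots,z_n$ in which $z_{i-1}$ is joined to $z_i$ by a transversal $\tau_i$. The union of the leaves that can be reached from a given leaf by chains is open. Since $\cP$ is connected, any two leaves are joined by a chain.

\subsection{Intervals}

For leaves $x$ and $y$, the \emph{interval} $[x,y]$ consists of $x$, $y$, and all leaves that have $x$ and $y$ in different sectors. Leaves are disjoint and connected, and the union of a leaf with any of its sectors is connected. This gives the usual properties of separating sets.
\begin{itemize}
\item[(I1)] The interval $[x,y]$ is totally ordered from $x$ to $y$. If $u\leq v$ in this order, then $[u,v]$ is the set of elements from $u$ to $v$.
\item[(I2)] For every leaf $z$ we have $[x,y]\subset[x,z]\cup[z,y]$.
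\item[(I3)] If a transversal joins $x$ to $y$, then $[x,y]$ is the set of leaves that it meets.
\end{itemize}
Distinct leaves $u$ and $v$ are \emph{adjacent} if $[u,v]=\{u,v\}$.

For non-singular foliations, the description of intervals below is well known; see \cite{Bar}. We give proofs because of the stars.

\begin{lemma}\label{lem:limit}
Let $\ell_s$, for $0\leq s\leq1$, be the leaves along a transversal. Suppose that $\ell_s\in[\ell_0,y]$ for all $s<1$. Then there are a leaf $u\in[\ell_0,y]$ that comes after all of these, a number $s_0<1$, and a transversal that meets precisely the leaves $\ell_s$ with $s_0\leq s<1$, followed by $u$.
\end{lemma}

\begin{proof}
In this proof $s<1$. Note that no $\ell_s$ equals $y$. Choose a chain from $z_0=\ell_0$ to $z_n=y$. Let $j\leq n$ be the largest index such that $[z_{j-1},y]$ contains some $\ell_{s_0}$. By (I1), it contains $\ell_s$ for all $s\geq s_0$. By (I2) and (I3), the transversal $\tau_j$ meets all of these leaves, and no $\tau_k$ with $k>j$ meets any $\ell_s$.

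If $s<s'$, then $\ell_s$ lies in neither $[\ell_{s'},y]$ nor $[y,z_j]$. So it does not lie in $[\ell_{s'},z_j]$. Thus $\tau_j$ meets the leaves $\ell_s$ in increasing order. Let $u$ be the leaf through the limit of the points $\ell_s\cap\tau_j$ as $s\to1$. By (I3), the subarc of $\tau_j$ from $\ell_{s_0}$ to $u$ meets precisely the stated leaves, and $u$ is not one of the $\ell_s$.

It remains to show that $u\in[\ell_0,y]$. All the $\ell_s$ lie in one sector $U$ of $u$, and $z_j$ does not lie in $U$. If $y$ lay in $U$, then some $\tau_k$ with $k>j$ would pass from $u$ into $U$. By (T), it would meet some $\ell_s$. This is a contradiction.
\end{proof}

A \emph{subdivision} of $[x,y]$ is a sequence $x=v_0<\dots<v_n=y$ in which consecutive leaves are either adjacent or joined by a transversal.

\begin{lemma}\label{lem:subdivision}
If $x\neq y$, then $[x,y]$ has a subdivision.
\end{lemma}

\begin{proof}
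Choose a chain from $x$ to $y$. The intervals $[z_{i-1},z_i]$ cover $[x,y]$ by (I2). By (I1), the intersection of $[z_{i-1},z_i]$ with $[x,y]$ is convex in both. So $[x,y]$ is a finite concatenation of single leaves and \emph{open pieces}, where an open piece is the set of leaves meeting the interior of a transversal.

By Lemma~\ref{lem:limit}, each open piece has an immediate successor in $[x,y]$, which is joined by a transversal to all sufficiently late leaves of the piece. The same holds at its other end. The single leaves, together with an early leaf and a late leaf from each open piece, form a subdivision.
\end{proof}

\subsection{Adjacent leaves}

\begin{lemma}\label{lem:adjacent}
There are signs $\sigma(u,v)\in\{\pm1\}$, defined for adjacent leaves $u$ and $v$, such that:
\begin{enumerate}
\item $\sigma(v,u)=-\sigma(u,v)$ and $\sigma(gu,gv)=w(g)\sigma(u,v)$ for $g\in G$;
\item if $a,b,c$ are pairwise adjacent, then $\sigma(a,b)+\sigma(b,c)+\sigma(c,a)=\pm1$.
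\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the sector of $u$ that contains $v$. Choose a transversal $\tau$ that misses $v$ and arrives at $u$ from $U$. Let $\ell_s$ be its leaves, with $\ell_1=u$. Since $[u,v]=\{u,v\}$, property (I2) shows that $[\ell_0,u]$ and $[\ell_0,v]$ agree apart from $u$ and $v$. Also $u\notin[\ell_0,v]$. Hence
\[
[\ell_0,v]=\{\ell_s : s<1\}\cup\{v\}.
\]
By Lemma~\ref{lem:limit}, there is a transversal $\tau'$ that arrives at $v$ through the leaves $\ell_s$ with $s$ close to one. Shorten $\tau$ and $\tau'$ so that they are disjoint.

For $s$ close to one, $\tau$ and $\tau'$ cross $\ell_s$ between the same two sectors. Two sectors of a star share at most one ray. So both crossings lie on a single oriented line or ray. Set $\sigma(u,v)=1$ if the crossing with $\tau$ comes first, and $\sigma(u,v)=-1$ otherwise.

The leaf arc between the crossings has a product neighbourhood, so the sign does not depend on $s$. Suppose we replace $\tau$ by another transversal $\tau_1$. For $s$ close to one, the arc of $\ell_s$ from $\tau$ to $\tau_1$ is close to a compact arc of $\partial U$. So it misses the crossing with $\tau'$, and the sign is unchanged. The same holds for $\tau'$. Thus $\sigma$ is well defined, and (1) follows.

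In (2), each of the three leaves has the other two in a single sector. So one family $\ell_s$, and one transversal at each of $a,b,c$, serve for all three pairs. The signs then compare three distinct points on an oriented line, which gives (2).
\end{proof}

\section{Total cusp orders}\label{sec:orders}

We keep the notation of Section~\ref{sec:leaves} until Section~\ref{subsec:action}.

\subsection{Turning numbers}

The next lemma is where we use the condition on the rotation of an orderable orbit.

\begin{lemma}\label{lem:sectors}
The sectors of each leaf can be totally ordered so that upper sectors precede lower sectors, and so that each $g\in G$ preserves these orders if $w(g)=1$ and reverses them if $w(g)=-1$.
\end{lemma}

\begin{proof}
An element with $w(g)=-1$ exchanges upper and lower sectors. This settles the case of a line. At a cusp, order the upper sectors anticlockwise and the lower sectors clockwise. This works because $G$ preserves the orientation of $\cP^\circ$.

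It remains to treat one singular point from each $G$-orbit. Its stabiliser is generated by the element $g$ that represents the singular orbit. This rotates the $p$ sectors by $\pm r$ steps, so $w(g)=(-1)^r$. If $r=0$, order the sectors of each kind arbitrarily. Otherwise $g$ exchanges the two kinds and $g^2$ fixes every sector. Order the upper sectors arbitrarily, and give the lower sectors the reverse of the order transported by $g$. In both cases, extend over the $G$-orbit by equivariance.
\end{proof}

Suppose that $x$ and $y$ lie in different sectors of $v$. Set $t_v(x,y)=1$ if the sector containing $x$ precedes the sector containing $y$, and $t_v(x,y)=-1$ otherwise. If there is a transversal from $x$ to $y$, set $\sigma(x,y)=1$ if it is positive and $\sigma(x,y)=-1$ if it is negative. This depends only on whether $y$ lies in an upper or a lower sector of $x$. Since upper sectors precede lower sectors, each leaf $v$ that meets the interior of the transversal satisfies
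\begin{equation}\label{eq:straight}
t_v(x,y)=-\sigma(x,y).
\end{equation}

\begin{defn}
Let $x=v_0<\dots<v_n=y$ be a subdivision. The \emph{turning number} from $x$ to $y$ is
\[
\Theta(x,y)=\sum_{i=1}^{n}\sigma(v_{i-1},v_i)+\sum_{i=1}^{n-1}t_{v_i}(x,y).
\]
\end{defn}

By \eqref{eq:straight}, adding one leaf to a subdivision replaces a term $\sigma$ by $\sigma-\sigma+\sigma$. Any two subdivisions have a common refinement, so $\Theta$ is well defined. It is a sum of $2n-1$ signs, so it is odd. Each term is antisymmetric and equivariant, so
\begin{equation}\label{eq:symmetry}
\Theta(y,x)=-\Theta(x,y)
\qquad\text{and}\qquad
\Theta(gx,gy)=w(g)\Theta(x,y).
\end{equation}
Finally, if $v\in[x,y]$ is different from $x$ and $y$, then
\begin{equation}\label{eq:add}
\Theta(x,y)=\Theta(x,v)+t_v(x,y)+\Theta(v,y).
\end{equation}

\subsection{Flows give branchings}

\begin{lemma}\label{lem:cycle}
For distinct leaves $x,y,z$ we have
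\[
\Theta(x,y)+\Theta(y,z)+\Theta(z,x)=\pm1.
\]
\end{lemma}

\begin{proof}
Write $D$ for the sum. Suppose first that some leaf $m$ lies in all three of $[x,y]$, $[y,z]$ and $[z,x]$. If $m$ is one of $x,y,z$, then \eqref{eq:add} gives $D=\pm1$. Otherwise $x,y,z$ lie in three different sectors of $m$, and \eqref{eq:add} gives
\[
D=t_m(x,y)+t_m(y,z)+t_m(z,x).
\]
This is $\pm1$ because the sectors are totally ordered.

Now suppose that there is no such leaf. Set
\[
A=[x,y]\cap[x,z],\qquad B=[y,z]\cap[y,x],\qquad C=[z,x]\cap[z,y],
\]
ordered starting from $x$, $y$ and $z$ respectively. By (I1) and (I2), the interval $[x,y]$ consists of $A$ followed by the reverse of $B$. By Lemma~\ref{lem:subdivision}, at least one of $A$ and $B$ has a last element. The same holds for the other two pairs. So after relabelling, $A$ and $B$ both have last elements.

Let $v\in A$ be different from $x$. Since $v\notin[y,z]$, we have $t_v(x,y)=t_v(x,z)$. So by \eqref{eq:add}, replacing $x$ by $v$ does not change $D$. It also does not change $B$ or $C$. The same is true of replacing $y$ by an element of $B$, or $z$ by an element of $C$. We may therefore assume that $A=\{x\}$ and $B=\{y\}$. Then $x$ and $y$ are adjacent.

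If $C$ has a last element, we may also assume that $C=\{z\}$. The three leaves are then pairwise adjacent, and $D=\pm1$ by Lemma~\ref{lem:adjacent}.

If $C$ has no last element, then any subdivisions of $[z,x]=C\cup\{x\}$ and $[z,y]=C\cup\{y\}$ end with transversals. Replacing $z$ by a late element of $C$, we may assume that $z$ is joined to both $x$ and $y$ by transversals. These enter the same sector of $z$, so $\Theta(z,x)=\Theta(z,y)$. Hence $D=\sigma(x,y)=\pm1$.
\end{proof}

\begin{thm}\label{thm:order}
Let $M$ be the exterior of a non-empty finite set $\kappa$ of closed orbits of a pseudo-Anosov flow on a closed oriented three-manifold. If every singular orbit outside $\kappa$ is orderable, then $\Delta$ has a twisted order. If the stable foliation is coorientable on $M$, the order is invariant.
\end{thm}

\begin{proof}
For distinct leaves, set $x\prec y$ if $\Theta(x,y)>0$. Since $\Theta$ is odd and antisymmetric, exactly one of $x\prec y$ and $y\prec x$ holds. If $x\prec y\prec z$, then Lemma~\ref{lem:cycle} gives $\Theta(x,z)\geq1+1-1>0$. So $\prec$ is a total order on the leaves. It is $w$-equivariant by \eqref{eq:symmetry}. Distinct cusps lie on distinct leaves, so $\prec$ restricts to a twisted order on $\Delta$. If the stable foliation is coorientable on $M$, then $w$ is trivial.
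\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be a non-empty finite set of closed orbits of a pseudo-Anosov flow on a closed oriented three-manifold. Suppose that every singular orbit outside $\kappa$ is orderable. Then every ideal triangulation of the exterior of $\kappa$ is branchable.

In particular, if $M$ has a veering triangulation, then every ideal triangulation of $M$ is branchable.
\end{thm}

\begin{proof}
The first statement follows from Theorems~\ref{thm:order} and~\ref{thm:branch}. If $M$ has a veering triangulation, then some Dehn filling of $M$ carries a pseudo-Anosov flow for which the cores are closed orbits and include all the singular orbits \cite[Theorem 5.1]{AT}. Take $\kappa$ to be the set of cores.
\end{proof}

\begin{rem}
Some condition on the singular orbits outside $\kappa$ is necessary. A hyperbolic L-space knot is fibred \cite{Ni}. So, by Fried's construction \cite{Fried}, its exterior is the exterior of a closed orbit of a pseudo-Anosov flow. Hall found unbranchable triangulations for $325$ such exteriors \cite[\S5.1]{Hall}.
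\end{rem}

\subsection{Actions give orders}\label{subsec:action}

\begin{thm}\label{thm:action}
Let $M$ be an oriented cusped hyperbolic three-manifold. Then $\Delta$ has a twisted order if and only if there is a $\pi_1(M)$-set with a twisted order in which each peripheral subgroup fixes a point with infinite orbit. The two orders can be taken to be twisted by the same homomorphism.
\end{thm}

\begin{proof}
For the forward direction, take the set to be $\Delta$. For the converse, let $\Omega$ be the set, with a $w$-equivariant order. The hypothesis gives an equivariant map $f\colon\Delta\to\Omega$ such that every point in its image has infinite orbit.

Since $M$ is hyperbolic, $G$ acts freely on the unordered pairs of distinct cusps. So the $w$-equivariant orientations of the complete graph on $\Delta$ form a product of two-point spaces, which is compact. We need such an orientation with no directed cycle. By compactness, it suffices to find one on each $G$-invariant subgraph $E$ with finitely many orbits of edges. We induct on the number of these orbits.

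Let $Z\subset\Delta$ be the vertex set of a component of $E$ that has an edge, and let $H$ be its stabiliser. We claim that there is a non-constant $H$-equivariant map $h$ from $Z$ to an $H$-set with a $w$-equivariant order. Given this, orient each edge of the component whose ends have different values of $h$ towards the greater value. Extend $w$-equivariantly to the translates of the component, and orient the remaining edges of $E$ by induction. The map $h$ is constant on any directed cycle in $Z$. So every directed cycle in $E$ uses only the remaining edges, and hence there are none.

We now prove the claim. If $f$ is not constant on $Z$, take $h=f$. Otherwise $H$ fixes a point with infinite orbit, so it has infinite index in $G$. The group $H$ contains the stabiliser of each cusp in $Z$, so it is non-elementary. It acts on a connected graph with finite quotient and finitely generated vertex stabilisers, so it is finitely generated.

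Let $X=\lift M/H$. By \cite{Scott}, $X$ is homotopy equivalent to a compact core, which has no spherical boundary components. Since $H$ is non-elementary and has infinite covolume, the boundary of the core is not a union of tori. So $\chi(X)<0$. Let $Y\subset\partial X$ be the image of the cusps in $Z$. It is a finite union of tori, so $H^*(X,Y;\R_w)$ has negative Euler characteristic. As $X$ is connected and non-compact, duality gives $H^3(X,Y;\R_w)=0$. Therefore $H^1(X,Y;\R_w)\neq0$.

Represent a non-zero class by an $H$-equivariant cocycle $\xi$ on $\lift M$ that vanishes on the cusps in $Z$. Write $\xi=\delta h$. Then $h$ is constant on each of these cusps, and there are constants $b(g)$ such that
\[
h(gv)=w(g)h(v)+b(g)
\]
for all $g\in H$ and all vertices $v$. So $h\colon Z\to\R$ is equivariant for an action of $H$ on $\R$ under which the usual order is $w$-equivariant. If $h$ were constant on $Z$, we could normalise it to vanish there. Then $b=0$, and $\xi$ would be a relative coboundary. So $h$ is not constant, which proves the claim.
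\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The range of the criterion}

Hall computed unbranchable triangulations for $165{,}065$ census manifolds \cite[\S5.1]{Hall}. By Theorem~\ref{thm:main}, these triangulations rule out all the flows of that theorem, and not only veering triangulations. Moreover, the criterion can now be applied without certifying that a triangulation is essential.

In the other direction, Theorem~\ref{thm:action} identifies manifolds for which no unbranchable triangulation exists.

\begin{cor}\label{cor:betti}
Let $M$ be an oriented cusped hyperbolic three-manifold with $b_1(M)\geq3$. Then every ideal triangulation of $M$ has a coorientable branching. This applies whenever $M$ has at least three cusps.
\end{cor}

\begin{proof}
For each boundary torus, choose a non-zero homomorphism $G\to\Z$ that vanishes on its fundamental group. Use it to let $G$ act on a copy of $\Z$ by translations. Place these copies one after another to form an ordered $G$-set, and apply Theorems~\ref{thm:action} and~\ref{thm:branch}. For the last statement, recall that $b_1(M)$ is at least the number of boundary tori.
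\end{proof}

\begin{cor}
Let $M$ be the exterior of a hyperbolic knot in $S^3$ whose Alexander polynomial has a non-zero real root. Then every ideal triangulation of $M$ is branchable.
\end{cor}

\begin{proof}
Let $\lambda$ be the root. The Alexander polynomial is odd at $\pm1$, so $|\lambda|\neq1$. By \cite{dR}, there is an affine action of $G$ on $\R$ with non-abelian image in which a meridian has linear part $\lambda$. The unique fixed point of the meridian is fixed by its peripheral subgroup. It is not fixed by $G$, because the image is non-abelian. Since $|\lambda|\neq1$, its orbit is infinite. Apply Theorems~\ref{thm:action} and~\ref{thm:branch}.
\end{proof}

\begin{rem}\label{rem:open}
Hall conjectures that a persistently foliar triangulation, in the sense of Dunfield, gives an invariant order on the cusps \cite[\S5.1]{Hall}. Theorem~\ref{thm:action} reduces this to finding one action, but we do not know how to find it. The argument of Section~\ref{sec:orders} breaks down when a group element cyclically permutes finitely many upper sectors. We also do not know whether the converse of Theorem~\ref{thm:branch} holds for hyperbolic manifolds.
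\end{rem}

\subsection{Examples of large volume}

Like Schmalian \cite{Sch}, we pass to a double cover to remove the twisting. We arrange for this cover to be the double branched cover of an alternating tangle.

\begin{con}\label{con:prism}
Let $n\geq3$ be odd, and let $\Pi\subset S^2$ be the one-skeleton of the prism over an $n$-gon. Fix a vertical edge $e_0$. Let $\rho$ be the half-turn of the prism about the axis through the midpoint of $e_0$ and the centre of the opposite face. Choose a path in the top $n$-gon through all of its vertices. This path, its image under $\rho$, and $e_0$ form a $\rho$-invariant spanning tree.

For the edges $e\neq e_0$, choose positive integers $k_e=k_{\rho e}$ that are odd exactly when $e$ lies in the tree. Replace each such $e$ by $k_e$ parallel edges, and take the alternating link diagram with this Tait graph. Deleting two parallel edges does not change the number of components of the link. Such deletions reduce the graph to a tree, so the link is a knot.

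Remove a small open ball about the crossing at $e_0$. This leaves a ball $B$ containing an alternating tangle $L$, with two strings and no closed components. Let $\overline M$ be the double cover of $B$ branched over $L$.

Extend $\rho$ to a rotation of $S^3$ that preserves each side of $S^2$. It preserves $(B,L)$, and its axis meets $B$ in one arc disjoint from $L$. An involution of an arc has a fixed point, so $\rho$ exchanges the two strings. Thus the ball $B/\rho$ contains two disjoint arcs: the image $\alpha$ of the axis and the image $\beta$ of $L$. Let $M$ be the double cover of $B/\rho$ branched over $\alpha\cup\beta$. Its boundary is one torus.
\end{con}

\begin{lemma}\label{lem:cover}
The manifold $\overline M$ is the unique connected double cover of $M$.
\end{lemma}

\begin{proof}
The map $\overline M\to B/\rho$ is the regular branched cover with group $(\Z/2\Z)^2$ in which meridians of $\alpha$ and $\beta$ map to $(1,0)$ and $(0,1)$. The element $(1,1)$ acts freely, and the quotient by it is $M$.

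We can close $\alpha\cup\beta$ to a knot by adding a trivial tangle. The double branched cover of a knot is a $\Z/2\Z$-homology sphere. So $M$ is a knot exterior in such a manifold, and $H^1(M;\Z/2\Z)\cong\Z/2\Z$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
If all the $k_e$ are sufficiently large, then $M$ is hyperbolic with volume greater than $3n/2$.
\end{lemma}

\begin{proof}
The graph $\Pi$ is three-connected. So, by Andreev's theorem \cite{And}, its medial graph is the one-skeleton of a right-angled ideal polyhedron. The double of this polyhedron is a hyperbolic orbifold. Its underlying space is $S^3$ minus the $3n$ vertices of the medial graph, and it has cone angle $\pi$ along the edges. The double cover $X$ branched over all the edges is a hyperbolic manifold with $3n$ cusps. The volume of a hyperbolic manifold is at least its number of cusps times the volume of the regular ideal tetrahedron \cite{Adams}. So $X$ has volume greater than $3n$.

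The twist region at an edge $e\neq e_0$ is a rational tangle, and its double branched cover is a solid torus. So $\overline M$ is obtained from $X$ by filling all cusps but one. Different values of $k_e$ give different slopes. By Thurston's Dehn surgery theorem \cite{Thu}, when the $k_e$ are large, $\overline M$ is hyperbolic and its volume is close to that of $X$. Then $M$ is irreducible, atoroidal and not Seifert fibred. It is therefore hyperbolic, by the hyperbolisation theorem for Haken manifolds, and has half the volume of $\overline M$.
\end{proof}

The next proof adapts the argument of Boyer--Gordon--Watson \cite{BGW} for double branched covers of alternating links.

\begin{lemma}\label{lem:maximum}
If $\overline M$ is hyperbolic, then $\Delta$ has no $\pi_1(\overline M)$-invariant total order.
\end{lemma}

\begin{proof}
Take the Wirtinger presentation of $\pi_1(B-L)$, based at a point of $\partial B$ above the diagram. It has one generator $\mu_i$ for each arc $i$. Add the relations $\mu_i^2=1$. The words of even length then form the group $\pi_1(\overline M)$.

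Call an arc \emph{outer} if it reaches $\partial B$, and fix an outer arc with generator $\mu_0$. The elements $g_i=\mu_i\mu_0$ generate $\pi_1(\overline M)$. If $i$ is outer, then $g_i$ is represented by a loop in $\partial B$. So it fixes the cusp $c$ determined by the basepoint.

Suppose that there is an invariant order, and set $c_i=g_ic$. Consider a crossing with over-arc $j$ and under-arcs $i$ and $k$. Its relation is $\mu_k\mu_j=\mu_j\mu_i$, or equivalently
\[
g_kg_j^{-1}=g_jg_i^{-1}.
\]
This element takes $c_i$ to $c_j$ and $c_j$ to $c_k$. Hence the sequence $c_i,c_j,c_k$ is constant or strictly monotone.

Let $S$ be the set of arcs $i$ for which $c_i$ is greatest, and suppose that this greatest value is not $c$. Then no arc in $S$ is outer. Since the diagram is alternating, each arc in $S$ passes over exactly one crossing. By monotonicity, both under-arcs at that crossing lie in $S$. These $|S|$ crossings account for $2|S|$ ends of arcs in $S$, which is all of them. So each arc in $S$ continues at both ends into arcs in $S$. This gives a closed component of $L$, a contradiction.

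Thus the greatest value is $c$, and by the same argument so is the least. Then every $g_i$ fixes $c$, so $\pi_1(\overline M)$ is a peripheral subgroup. This contradicts hyperbolicity.
\end{proof}

\begin{thm}\label{thm:volume}
There are one-cusped oriented hyperbolic three-manifolds of arbitrarily large volume whose cusps have no twisted order. None of them is an exterior as in Theorem~\ref{thm:main}, and none has a veering triangulation.
\end{thm}

\begin{proof}
Take $M$ from Construction~\ref{con:prism}, with $n$ large and the $k_e$ as in Lemma~\ref{lem:hyperbolic}. By Lemma~\ref{lem:cover}, every homomorphism $\pi_1(M)\to\{\pm1\}$ is trivial on $\pi_1(\overline M)$. So a twisted order on $\Delta$ would be $\pi_1(\overline M)$-invariant, contrary to Lemma~\ref{lem:maximum}. By Theorem~\ref{thm:order}, $M$ is not an exterior as in Theorem~\ref{thm:main}. In particular, it has no veering triangulation.
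\end{proof}

\end{document}
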